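\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\eu}{\mathrm e}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Random chordal graphs of bounded treewidth:\\ how many edge flips does it take?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard way to draw a random chordal graph is to add and delete random edges, refusing every move that destroys chordality.

We prove that, for every fixed $k$, this Markov chain has relaxation time $\Theta(n^2)$ on the chordal graphs with $n$ vertices and treewidth at most $k$. In particular, it mixes in $O(n^3\log n)$ steps from any initial graph. The same bounds hold on the set of all graphs of treewidth at most $k$, and for a variant of the chain on connected graphs. To our knowledge, polynomial mixing was previously established only for $k=1$.

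We also show that the bound on the treewidth cannot be dropped: on all chordal graphs, the chain needs exponential time.
\end{abstract}

\textbf{keywords:} chordal graphs, bounded treewidth, Markov chain, spectral gap, elimination ordering, random generation.

\section{Introduction}

\subsection{Motivation}

A graph is chordal when it has no induced cycle of length four or more. Random chordal graphs serve as test inputs for algorithms. They are also needed in Bayesian statistics, where chordal graphs index the decomposable graphical models.

The simplest generator is a Markov chain: pick two vertices, add or delete the edge between them, and undo the change if the graph is no longer chordal. These moves are the basis of the sampler of Giudici and Green~\cite{GG}. The difficulty is to know how long the chain must run. Sun and Bez\'akov\'a~\cite{SB} proposed local chains on connected chordal graphs, with and without a bound on the treewidth. They proved that these chains are ergodic, and obtained rapid mixing for treewidth one, that is, for trees. Kijima, Kiyomi, Okamoto and Uno~\cite{KKOU} showed that mixing can be slow when some edges are imposed and others are forbidden. The same question is classical for planar graphs, where the chain goes back to Denise, Vasconcellos and Welsh~\cite{DVW}.

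Bounding the treewidth is natural here, because almost every chordal graph is the union of a clique and an independent set~\cite{BRW}. Chordal graphs of bounded treewidth were counted asymptotically by Castellv\'i, Drmota, Noy and Requil\'e~\cite{CDNR}. Exact samplers are available for them~\cite{HLV} and, since recently, for all graphs of bounded treewidth~\cite{Zou}. Courtiel, Dien and Dorbec~\cite{CDD} changed the distribution by labeling the graph along an elimination ordering, and found a linear-time sampler for treewidth two. These samplers rest on exact counting or on a bijection, and they say nothing about the Markov chain. Both \cite{HLV} and \cite{CDD} list that chain among the generators which lack guarantees.

This article provides the missing guarantee for every fixed treewidth, with the optimal order for the spectral gap. Elimination orderings are again central: we use them to take a graph apart one vertex at a time, in such a way that no intermediate graph becomes a bottleneck.

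\subsection{Definitions and results}

Graphs are simple and labeled. For $k\ge1$, let $\mathcal C_k$ be the class of chordal graphs of treewidth at most $k$, and let $\mathcal T_k$ be the class of all graphs of treewidth at most $k$. Throughout, $\G$ is one of these two classes and $\G_n$ is the set of its members with vertex set $[n]=\{1,\dots,n\}$. If $e$ is a pair of vertices, $G\oplus e$ is the graph obtained from $G$ by \emph{flipping} $e$, that is, by adding it if it is absent and deleting it if it is present.

\begin{definition}[Flip chain]
The state space is $\G_n$. From a graph $G$, do nothing with probability $1/2$. Otherwise choose a pair $e$ uniformly at random, and move to $G\oplus e$ if this graph belongs to $\G$.
\end{definition}

Flips alone cannot connect two trees without disconnecting them, so the chain on connected graphs needs one more move.

\begin{definition}[Connected flip chain]
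The state space is the set of connected graphs of $\G_n$. The rule is the same, except when $e$ is a bridge of $G$. In that case $e$ is replaced by a uniformly chosen edge between the two components of $G-e$.
\end{definition}

Both chains are lazy and symmetric, so the uniform distribution is stationary. The \emph{relaxation time} is the inverse of the spectral gap. The \emph{mixing time} is the number of steps needed, from the worst initial state, to come within total variation distance $1/4$ of the uniform distribution.

\begin{theorem}\label{th:main}
Fix $k\ge1$, and let $\G$ be $\mathcal C_k$ or $\mathcal T_k$. As $n\to\infty$, the flip chain and the connected flip chain have relaxation time $\Theta(n^2)$ and mixing time $O(n^3\log n)$.
\end{theorem}

A graph of $\G_n$ has $O(n)$ edges, and each of them is selected about once every $n^2$ steps. Theorem~\ref{th:main} says that this is, up to a constant, the slowest time scale of the chain. The constants depend on $k$, and no bound can be polynomial in both $n$ and $k$:

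\begin{theorem}\label{th:slow}
There is an absolute constant $c>0$ such that, for $n$ large enough and $k\ge 3n/5$, both chains on $\mathcal C_k$ have relaxation time and mixing time at least $\eu^{cn}$. This applies in particular to the chains on all chordal graphs.
\end{theorem}

Section~\ref{s:elim} describes how to eliminate one vertex with a few flips. In Section~\ref{s:clusters}, we cut each bridge with probability $1/2$ and reduce the problem to a dynamics on the resulting clusters. Section~\ref{s:gf} studies the generating function of clusters and shows how to erode a large cluster. Section~\ref{s:mix} deduces that the cluster dynamics has a uniform spectral gap. The two theorems are proved in Section~\ref{s:times}.

\paragraph{Conventions.}
The letter $C$ and the symbol $O(\cdot)$ stand for constants depending only on $k$, and $n$ is large. A graph $H$ has $|H|$ vertices and $\beta(H)$ bridges. We write $N(B)$ for the set of vertices outside $B$ with a neighbor in $B$.

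The class $\G$ is closed under taking induced subgraphs, taking disjoint unions, adding an edge between two components, and attaching a new vertex to a clique of size at most $k$. It satisfies $|\G_n|\le C^nn!$, see~\cite{BNS}. For each $H\in\G$ we fix a chordal supergraph $H^*$ on the same vertices with no clique of size $k+2$. When $\G=\mathcal C_k$, we take $H^*=H$.

Let $\pi$ be the uniform distribution on $\G_n$, and $\pi_c$ the uniform distribution on its connected members. For $f\colon\G_n\to\mathbb R$, put
\[
D(f)=\E_\pi\sum_{e:\,G\oplus e\in\G}\bigl(f(G)-f(G\oplus e)\bigr)^2,
\]
and define $D_c(f)$ by the same formula with $\pi_c$ in place of $\pi$. Our goal is to prove $\Var_\pi f\le C\,D(f)$.

\section{Eliminating a vertex}\label{s:elim}

Gaussian elimination deletes a vertex after turning its neighborhood into a clique. We use a lazy version, which omits the edges that the treewidth bound already forces. The underlying notion is the improved graph of Bodlaender~\cite{Bod}.

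\begin{definition}[Linked vertices]
Two vertices are \emph{linked} if they are adjacent or have at least $k+1$ common neighbors.
\end{definition}

\begin{lemma}\label{lem:order}
The vertices of a graph of $\G$ can be ordered so that each of them is linked to at most $k$ later vertices.
\end{lemma}

\begin{proof}
Take a tree decomposition with bags of size at most $k+1$. Suppose that no bag contains both $a$ and $b$. Among the bags containing $a$, the one closest to those containing $b$ also contains every common neighbor of $a$ and $b$. Hence $a$ and $b$ are not linked. The graph of linked pairs therefore has treewidth at most $k$, so it is $k$-degenerate.
\end{proof}

We fix such an order for every graph of $\G$.

\begin{definition}[Elimination]
Let $H\in\G$ be connected, with $|H|\ge2$. A vertex $v$ is \emph{eliminable} if it has degree at most $k$ and if turning $N(v)$ into a clique gives a graph of $\G$. When $\G=\mathcal C_k$, we require that $N(v)$ already be a clique. The graph $H\ominus v$ is obtained from $H-v$ by adding an edge between any two neighbors of $v$ that are not linked in $H-v$.
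\end{definition}

Thus $H\ominus v$ is a connected graph of $\G$, in which the former neighbors of $v$ are pairwise linked.

Two simple observations will let us keep track of bridges. An edge $e$ is not a bridge if some closed walk traverses it exactly once. Moreover, two linked vertices are joined by a walk avoiding $e$, unless they are the two ends of $e$.

\begin{lemma}\label{lem:elim}
If $H'=H\ominus v$, then $\beta(H)\ge\beta(H')-k^2$. Given $H'$ and $v$, there are $O(|H'|)$ possibilities for $H$.
\end{lemma}

\begin{proof}
An edge of $H'$ that is not contained in $N(v)$ is an edge of $H$. If it lies on a cycle of $H$, we can bypass $v$ on this cycle, so it is not a bridge of $H'$. This gives the inequality.

By Lemma~\ref{lem:order}, the graph $H'$ has at most $2^k|H'|$ nonempty sets of pairwise linked vertices, and $N(v)$ is one of them. Finally, $H-v$ and $H'$ differ only inside $N(v)$.
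\end{proof}

If $G\in\G_n$ is connected and $v$ is eliminable, let $G^v\in\G_n$ be the graph $G\ominus v$ together with the isolated vertex $v$.

\begin{lemma}\label{lem:path}
For every $f\colon\G_n\to\mathbb R$,
\[
\E_{\pi_c}\sum_{v\text{ eliminable}}\bigl(f(G)-f(G^v)\bigr)^2\le C\,D_c(f).
\]
\end{lemma}

\begin{proof}
We go from $G$ to $G^v$ as follows. First add, one by one, the edges of $G\ominus v$ missing from $G$. Then delete the edges at $v$, finishing with the edge to the neighbor that comes first in the order fixed for $G\ominus v$. This takes $O(1)$ flips, stays in $\G$, and every flip starts from a connected graph. By the Cauchy--Schwarz inequality, it suffices to check that a given flip, from a given graph, is used by $O(1)$ pairs $(G,v)$.

If the flip adds an edge $ab$, then $a$ and $b$ have at most $2k+1$ common neighbors in the current graph, and $v$ is one of them. The graph $G$ differs from the current graph only inside $N(v)$.

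If the flip deletes an edge, then $v$ is one of its ends, and removing $v$ from the current graph gives $G\ominus v$. The first vertex of $N_G(v)$ is one of the at most $k$ current neighbors of $v$. The other vertices of $N_G(v)$ are among the at most $k$ later vertices linked to it. Once $N_G(v)$ is known, $O(1)$ possibilities remain for $G$.
\end{proof}

\section{From graphs to clusters}\label{s:clusters}

\subsection{Reduction to connected graphs}

The next lemma adapts a counting argument of McDiarmid, Steger and Welsh~\cite{MSW}. Its constants do not depend on $k$.

\begin{lemma}\label{lem:conn}
At least a fraction $1/\eu$ of the graphs of $\G_n$ are connected, and
\[
\Var_\pi f\le 2\eu\,D(f)+2\eu\Var_{\pi_c}f .
\]
\end{lemma}

\begin{proof}
Start one walker from each $G\in\G_n$. While its graph is disconnected, the walker adds a uniformly chosen edge between two components. Call $\widehat G$ its final graph.

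A graph with $i\ge2$ components offers at least $(i-1)(n-i+1)\ge n-1$ choices. A graph with $i-1$ components has at most $n-i+1$ bridges. So if $\rho_i$ is the largest expected number of walkers visiting a graph with $i$ components, then $\rho_n=1$ and $\rho_{i-1}\le1+\rho_i/(i-1)$. It follows that $\rho_i\le\eu$ for all $i$. The case $i=1$ proves the first claim.

Each flip is used by at most $\eu/(n-1)$ walkers on average, and each walk has at most $n-1$ steps. Hence $\E(f(G)-f(\widehat G))^2\le\eu\,D(f)$ when $G$ has law $\pi$. Since the law of $\widehat G$ is at most $\eu\,\pi_c$, we also have $\E(f(\widehat G)-\E_{\pi_c}f)^2\le\eu\Var_{\pi_c}f$. The second claim follows.
\end{proof}

\subsection{The cluster model}

\begin{definition}[Cluster, configuration]
A \emph{cluster} is a connected graph of $\G$. Its \emph{weight} is $a(H)=|H|\,2^{-\beta(H)-1}$. A \emph{configuration} on a set $U$ is a family of clusters whose vertex sets partition $U$. A cluster with one vertex is a \emph{singleton}; it has weight $1/2$.
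\end{definition}

Draw $G$ according to $\pi_c$, and let $F$ be a uniformly random subset of its bridges. The components of $G-F$ form a configuration $P$ on $[n]$. Conversely, given $P$, the set $F$ can be any spanning tree of the multigraph obtained from $K_n$ by contracting each cluster. If $P$ has $\ell$ clusters, the generalized Cayley formula~\cite{Moon} shows that there are
\begin{equation}\label{eq:cayley}
n^{\ell-2}\prod_{H\in P}|H|
\end{equation}
such trees. They are equally likely, since $\beta(G)=\ell-1+\sum_{H\in P}\beta(H)$ for all of them. The law of $P$ is therefore
\begin{equation}\label{eq:mu}
\mu(P)\ \propto\ \prod_{H\in P}n\,a(H).
\end{equation}

If $v$ is eliminable in its cluster $H$, let $P^v$ be the configuration where $H$ is replaced by $H\ominus v$ and the singleton $v$. For a function $g$ on configurations, put
\[
\M(g)=\E_\mu\sum_{v\text{ eliminable}}\bigl(g(P)-g(P^v)\bigr)^2 .
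\]
The following inequality is the core of the paper. It is proved in Section~\ref{s:mix}.

\begin{proposition}\label{prop:clusters}
For every function $g$, we have $\Var_\mu g\le C\,\M(g)$.
\end{proposition}

\subsection{Back to the flips}

We now transfer this inequality to graphs.

\begin{proposition}\label{prop:conn}
For every $f\colon\G_n\to\mathbb R$, we have $\Var_{\pi_c}f\le C\,D_c(f)$.
\end{proposition}

The proof splits the variance by conditioning, as is usual in this area~\cite{LY,JSTV}. It needs two tools. The first is a theorem of Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV}: in a matroid of rank $r$, the walk which removes a uniform element from a basis, and then completes the result to a uniform basis, has spectral gap at least $1/r$. A variance is at most the mean square distance to any constant. So, given $P$, every function $\varphi$ on forests satisfies
\begin{equation}\label{eq:matroid}
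\Var(\varphi(F)\mid P)\le\E\Bigl[\sum_{e\in F}\bigl(\varphi(F)-\varphi(F-e)\bigr)^2\Bigm|P\Bigr].
\end{equation}
The second tool lets us sum over vertices without losing a factor $n$.

\begin{lemma}\label{lem:orth}
Let $\xi_v$ be the indicators of finitely many events, each of probability at least $q>0$. Assume that $\Var(\sum x_v\xi_v)\le K\sum x_v^2$ for all real numbers $x_v$. Then every random variable $f$ satisfies
\[
\sum_v\bigl(\E[f\mid\xi_v=1]-\E f\bigr)^2\le Kq^{-2}\Var f .
\]
\end{lemma}

\begin{proof}
Take $x_v=\Cov(f,\xi_v)$. Then $(\sum x_v^2)^2=\Cov(f,\sum x_v\xi_v)^2\le K\Var f\sum x_v^2$. It remains to note that $\E[f\mid\xi_v=1]-\E f=x_v/\E\xi_v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conn}]
Let $\bar f(P)=\E[f(G)\mid P]$. Inequality~\eqref{eq:matroid} gives
\begin{equation}\label{eq:fibre}
\E\Var(f\mid P)\le D_c(f).
\end{equation}
Since $\Var_{\pi_c}f=\E\Var(f\mid P)+\Var_\mu\bar f$, Proposition~\ref{prop:clusters} reduces the problem to showing that $\M(\bar f)\le C\,D_c(f)$.

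\paragraph{Step 1: loose vertices.}
Say that $v$ is \emph{loose} if it is a singleton of $P$ and meets exactly one edge of $F$, or if it is not a singleton and meets no edge of $F$. Let $\xi_v$ be the indicator of this event. By~\eqref{eq:cayley}, its probability given $P$ is $(1-1/n)^{\ell-2}$ in the first case, and $(1-1/n)^{\ell-2}(1-1/|H|)$ in the second, where $H$ is the cluster of $v$. Both values are at least $1/(2\eu)$.

For $\ell\ge2$, the Pr\"ufer code shows that a cluster $H$ meets on average $1+(\ell-2)|H|/n$ edges of $F$. By symmetry, each vertex meets on average at most two. Deleting an edge $ab$ of $F$ changes $\sum x_v\xi_v$ by at most $|x_a|+|x_b|$. So \eqref{eq:matroid} yields $\Var(\sum x_v\xi_v\mid P)\le4\sum x_v^2$, and Lemma~\ref{lem:orth} gives
\begin{equation}\label{eq:loose}
\sum_v\bigl(\E[f\mid P,\xi_v=1]-\bar f(P)\bigr)^2\le C\Var(f\mid P).
\end{equation}

\paragraph{Step 2: comparing $P$ with $P^v$.}
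Let $v$ be eliminable in its cluster, and write $P'=P^v$. Draw $(G,F)$ given $P$ and $\xi_v=1$. Then $v$ is eliminable in $G$, and $G^v$ is formed by the clusters of $P'$ and the edges of $F$. Let $w\ne v$ be an independent uniform vertex, and set $G'=G^v+vw$. The graph $G'$ has exactly the law of the random graph given $P'$ and $\xi_v=1$. Consequently, $(\bar f(P)-\bar f(P'))^2$ is at most four times the sum of
\begin{align*}
I_1&=\bigl(\bar f(P)-\E f(G)\bigr)^2, & I_2&=\E\bigl(f(G)-f(G^v)\bigr)^2,\\
I_3&=\E\bigl(f(G^v)-f(G')\bigr)^2, & I_4&=\bigl(\E f(G')-\bar f(P')\bigr)^2 .
\end{align*}

\paragraph{Step 3: summing with the weights $\mu(P)$.}
The total contribution of $I_1$ is $O(D_c(f))$ by \eqref{eq:loose} and \eqref{eq:fibre}. For $I_2$, remove the conditioning on $\xi_v=1$, at the cost of a factor $2\eu$, and apply Lemma~\ref{lem:path}.

The terms $I_3$ and $I_4$ depend only on $(P',v)$. By \eqref{eq:mu} and Lemma~\ref{lem:elim}, each $P$ with $P^v=P'$ satisfies $\mu(P)\le C\mu(P')/n$, and there are $O(n)$ such configurations. Their total weight is thus $O(\mu(P'))$. The contribution of $I_4$ is then bounded by \eqref{eq:loose} and \eqref{eq:fibre}, applied to $P'$. In $I_3$, the graph $G^v$ is obtained from $G'$ by deleting the only edge at $v$. After removing the conditioning, we see that $I_3$ also contributes $O(D_c(f))$.
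\end{proof}

\section{Counting and eroding clusters}\label{s:gf}

\subsection{The generating function of clusters}

Put
\[
c_j=\frac1{j!}\sum_H2^{-\beta(H)},
\]
where $H$ ranges over the clusters with vertex set $[j]$. Let $R$ be the radius of convergence of $\sum c_jz^j$. It is positive because $|\G_j|\le C^jj!$, and finite because all trees are clusters.

\begin{proposition}\label{prop:div}
The series $\sum_jj^2c_jR^j$ diverges.
\end{proposition}

This is a subcriticality statement, of the kind obtained by singularity analysis for the blocks of $\mathcal C_k$ in~\cite{CDNR}. Our proof is instead modeled on the tree-graph inequality of Aizenman and Newman~\cite{AN}. We first explain how to count the parts of a cluster.

\begin{definition}[Piece]
Let $H$ be a cluster and $B$ a connected set of vertices. Assume that $S=N(B)$ is a clique of $H^*$ with $1\le|S|\le k$. The \emph{piece} on $B$ is the set of edges of $H$ that meet $B$. We denote by $H_B$ the graph formed by these edges and a clique on $S\cup\{w\}$, where $w$ is a new vertex. The \emph{weight} of the piece is $2^{k^2-\beta(H_B)}$.
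\end{definition}

The graph $H_B$ is a cluster. A bridge of $H_B$ that meets $B$ is a bridge of $H$, since a cycle of $H$ can be rerouted through the clique on $S$. At most $k^2$ edges of $H_B$ do not meet $B$. Hence
\begin{equation}\label{eq:piecebridges}
H\text{ has at least }\beta(H_B)-k^2\text{ bridges meeting }B.
\end{equation}
The piece is recovered from $H_B$, the vertex $w$, and an ordering of $N(w)=S$. So, for a fixed set $S$ of size $s$ and a fixed set $B$ of size $i$, the total weight of all possible pieces is at most
\begin{equation}\label{eq:piececount}
i!\cdot2^{k^2}s!\,j\,c_j,\qquad\text{where }j=i+s+1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
Let $Y_\ell(z)=\sum_{j\le\ell}j^2c_jz^j$. The series $zY_\ell'(z)$ counts the clusters $H$ with at most $\ell$ vertices and an ordered triple of marked vertices.

Take a tree decomposition of $H^*$ whose bags are its maximal cliques. For each mark, choose a bag containing it, and let $X$ be the median of the three bags. Each component $B$ of $H-X$ lies in one branch of the tree at $X$, so it carries at most one mark. Moreover, $N(B)$ is contained in the intersection of $X$ with a neighboring bag, which is a proper subset of $X$. Therefore $B$ defines a piece, and $|H_B|\le|H|\le\ell$.

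Let $z\in[R/2,2R]$. By~\eqref{eq:piececount}, the exponential generating function of the pieces with a given neighborhood $S$ and with $|H_B|\le\ell$ is at most $CY_\ell(z)$. The same bound holds for pieces with one marked vertex. The marked cluster is described by the graph $H[X]$, at most three marked pieces, the marks lying in $X$, and a set of unmarked pieces. By~\eqref{eq:piecebridges}, $2^{-\beta(H)}$ is at most the product of the weights of these pieces. Hence
\[
Y_\ell'(z)\le C\bigl(1+Y_\ell(z)\bigr)^3\exp\bigl(CY_\ell(z)\bigr)\qquad(R/2\le z\le2R),
\]
where $C$ does not depend on $\ell$.

Suppose that $y=\sup_\ell Y_\ell(R)$ is finite. The inequality bounds $Y_\ell'$ by a constant as long as $Y_\ell\le y+1$. So there is $\varepsilon>0$ with $Y_\ell(R+\varepsilon)\le y+1$ for all $\ell$. This contradicts the definition of $R$.
\end{proof}

\subsection{Eroding a cluster}

We now eliminate all the vertices of a cluster $H$. The order matters, because we do not want too many clusters to pass through the same intermediate graph.

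Fix a perfect elimination ordering of $H^*$, so that the later neighbors of each vertex form a clique. Define a rooted tree on $V(H)$ recursively: the root of a connected set is its last vertex, and its subtrees are built on the components of $H$ that remain in this set once the root is removed. Let $T_v$ be the set formed by $v$ and its descendants, and let $S_v=N(T_v)$.

The set $S_v$ consists of ancestors of $v$. Each $s\in S_v$ is joined to $v$ by a path whose inner vertices come before both $v$ and $s$. Bypassing the earliest inner vertex repeatedly shows that $vs$ is an edge of $H^*$. Thus $S_v\cup\{v\}$ is a clique of $H^*$, and $|S_v|\le k$.

If $c$ is a child of $y$, then $y\in S_c\subseteq S_y\cup\{y\}$. We group the children $c$ of $y$ into \emph{families} according to the set $S_c$. There are at most $2^k$ families.

\begin{definition}[Erosion]
At each node, sort the families by decreasing total size of their subtrees. Inside each family, sort the children by decreasing size of their subtrees. Break ties with the labels. The \emph{erosion} of $H$ eliminates the vertices in the postorder of the resulting plane tree. By convention, the last step turns the root into the empty graph.
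\end{definition}

Let us check that this makes sense. Let $E$ be the set of vertices already eliminated, $A$ the current graph, and $v$ the next vertex. The components of $H[E]$ are sets of the form $T_c$. The \emph{torso} is obtained from $H-E$ by turning the neighborhood of each of these components into a clique. It is a subgraph of $H^*$.

\begin{lemma}\label{lem:torso}
The graph $A$ contains $H-E$ and is contained in the torso. Two vertices adjacent in the torso are linked in $A$. If $v$ is not the root, then it is eliminable in $A$.
\end{lemma}

\begin{proof}
We argue by induction. The neighborhood of $v$ in the torso is $S_v$, so $v$ has degree at most $k$ in $A$. A vertex linked to $v$ is therefore adjacent to it, and $N_A(v)=S_v$. Since $S_v$ is a clique of $H^*$, the vertex $v$ is eliminable. After the elimination, the pairs inside $S_v$ are linked by construction. Every other edge of the new torso keeps its edge in $A$, or all its common neighbors.
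\end{proof}

\begin{proposition}\label{prop:erosion}
Fix $0<z<R$. Let $A$ be a cluster, $v$ a vertex of $A$, and $E$ a set of $r$ further vertices. Consider the clusters $H$ on $V(A)\cup E$ whose erosion reaches $A$ and then eliminates $v$. They satisfy
\[
\sum_H2^{\beta(A)-\beta(H)}\le r!\,z^{-r}\exp\bigl(K\log^2(r+2)\bigr),
\]
where $K$ depends only on $k$ and $z$.
\end{proposition}

The point is that this bound does not depend on the size of $A$.

\begin{proof}
Consider such a cluster $H$. Call a vertex $y\notin E$ \emph{loaded} if it has a child in $E$. A loaded vertex is $v$ or an ancestor of $v$.

\paragraph{Step 1: few vertices are loaded.}
Let $y\ne v$ be loaded, and let $c$ be its child with $v\in T_c$. Either $c$ has an earlier sibling in its own family, or an entire family comes before that of $c$. In both cases, the eliminated subtrees at $y$ have total size at least $|T_c|$. Hence $|T_c|\le r$ and $|T_y|\ge2|T_c|$. It follows that there are $O(\log(r+2))$ loaded vertices.

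\paragraph{Step 2: everything is attached close to $v$.}
We choose a vertex $x$ with $v\in T_x$ and $|T_x|\le2^kr+1$. If no proper ancestor of $v$ is loaded, take $x=v$. Otherwise, let $y$ be the highest loaded vertex and $c$ its child with $v\in T_c$. If $c$ belongs to the first family of $y$, take $x=c$. If not, the first family has been entirely eliminated, so $|T_y|\le2^kr+1$ and we take $x=y$.

Put $W=T_x\setminus E$. To each loaded vertex $y\in T_x$, associate the \emph{socket} $S_y\cup\{y\}$. The only loaded vertex that can lie outside $T_x$ is the parent of $x$. Its eliminated children then belong to the family of $x$, and we give it the socket $S_x$. In this way, the neighborhood of every component of $H[E]$ lies in a socket. Every socket is a subset of $W\cup S_x$ of size at most $k+1$.

In the torso, $W$ is connected and has neighborhood $S_x$. The same is true in $A$. Indeed, suppose that a torso edge with an end in $W$ is missing from $A$. Its ends have $k+1$ common neighbors in $A$, all in $W\cup S_x$, and so at least one of them is in $W$.

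\paragraph{Step 3: counting.}
A lemma of Fomin and Villanger~\cite{FV} states that a given vertex of a graph lies in at most $\binom{i+s}{s}$ connected sets with $i+1$ vertices and $s$ neighbors. Given $A$ and $v$, there are thus $(r+2)^{O(1)}$ choices for $W$. There are then $\exp(O(\log^2(r+2)))$ choices for the sockets. The graphs $H-E$ and $A$ differ only inside the sockets, which leaves $(r+2)^{O(1)}$ choices for $H-E$.

An edge of $A$ not contained in a socket is an edge of $H-E$. If it lies on a cycle of $H$, then Lemma~\ref{lem:torso} lets us bypass each passage of this cycle through $E$, so it is not a bridge of $A$. Together with~\eqref{eq:piecebridges}, this shows that
\[
2^{\beta(A)-\beta(H)}\le(r+2)^{O(1)}\prod_B2^{k^2-\beta(H_B)},
\]
where $B$ ranges over the components of $H[E]$.

It remains to choose a set of pieces attached to subsets of the sockets. Since $z<R$, the bound~\eqref{eq:piececount} shows that the exponential generating function of the pieces attached to one socket has a finite value $K'$ at $z$, depending only on $k$ and $z$. The total weight of all choices on the vertex set $E$ is therefore at most $r!\,z^{-r}\exp(K'\,O(\log(r+2)))$.
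\end{proof}

\section{Mixing the clusters}\label{s:mix}

This section proves Proposition~\ref{prop:clusters}. Eroding a large cluster releases many singletons, and a configuration with too many singletons is very unlikely. We avoid such configurations by keeping the small clusters at equilibrium while a large one is being eroded.

Let $a_j=jc_j/2$, so that the clusters on a given set of $j$ vertices have total weight $j!\,a_j$. By Proposition~\ref{prop:div}, we can fix $z_0<R$ with $\sum_jja_jz_0^j>1$. Set
\[
p_0=\Bigl(2\sum_jja_jz_0^{j-1}\Bigr)^{-1}.
\]
Since $z_0<R$, we can then fix an integer $L\ge2$ such that
\begin{equation}\label{eq:L}
\sum_{j\le L}ja_jz_0^j>1
\qquad\text{and}\qquad
2\Bigl(1+\frac{8L}{p_0^2}\Bigr)\sum_{j>L}j^2a_jz_0^{j-1}\le\frac12 .
\end{equation}
These constants depend only on $k$. A cluster is \emph{small} if it has at most $L$ vertices, and \emph{large} otherwise.

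\subsection{A criterion for the spectral gap}

We use the Bochner-type identity of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}, and recall its proof in the form we need.

Let $\nu$ be a positive probability distribution on a finite family of finite sets that is closed under taking subsets. Put $b(P,\gamma)=\nu(P+\gamma)/\nu(P)$ if $\gamma\notin P$ and $P+\gamma$ belongs to the family, and $b(P,\gamma)=0$ otherwise. For $\gamma,\delta$ that can each be added to $P$, define
\[
K_P(\gamma,\delta)=b(P,\gamma)\bigl(b(P,\delta)-b(P+\gamma,\delta)\bigr).
\]
This matrix is symmetric.

\begin{lemma}\label{lem:bochner}
Assume that $\sum_{\gamma,\delta}K_P(\gamma,\delta)x_\gamma x_\delta\ge-\frac12\sum_\gamma b(P,\gamma)x_\gamma^2$ for every $P$ and all real numbers $x_\gamma$. Then every function $g$ satisfies
\[
\Var_\nu g\le2\,\E_\nu\sum_{\gamma\in P}\bigl(g(P)-g(P-\gamma)\bigr)^2 .
\]
\end{lemma}

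\begin{proof}
Write $\nabla_\gamma g(P)=g(P+\gamma)-g(P)$. The generator
\[
\mathcal Lg(P)=\sum_\delta b(P,\delta)\nabla_\delta g(P)-\sum_{\delta\in P}\nabla_\delta g(P-\delta)
\]
is irreducible and reversible. Its Dirichlet form is $\mathcal E(g,h)=\E\sum_\gamma b(P,\gamma)\nabla_\gamma g\,\nabla_\gamma h$, and $\mathcal E(g,g)$ is the expectation in the statement. When $b(P,\gamma)>0$, we have
\begin{align*}
-\nabla_\gamma\mathcal Lg(P)={}&\nabla_\gamma g(P)+\sum_\delta\bigl(b(P,\delta)-b(P+\gamma,\delta)\bigr)\nabla_\delta g(P)\\
&+\sum_{\delta\in P}\nabla_\gamma\nabla_\delta g(P-\delta)-\sum_\delta b(P+\gamma,\delta)\nabla_\gamma\nabla_\delta g(P).
\end{align*}
Insert this into $\E(\mathcal Lg)^2=-\mathcal E(g,\mathcal Lg)$, and replace $P$ by $P+\delta$ in the third term. We get
\[
\E(\mathcal Lg)^2=\mathcal E(g,g)+\E\sum_{\gamma,\delta}K_P(\gamma,\delta)\nabla_\gamma g\,\nabla_\delta g+\E\sum_{\gamma,\delta}b(P,\gamma)b(P+\gamma,\delta)(\nabla_\gamma\nabla_\delta g)^2,
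\]
which is at least $\frac12\mathcal E(g,g)$. Applied to an eigenfunction, this shows that every nonzero eigenvalue of $-\mathcal L$ is at least $1/2$.
\end{proof}

\subsection{Small clusters}

Let $U\subseteq[n]$ have $m$ elements. Let $Z(m)$ be the sum of $\prod_{H\in P}n\,a(H)$ over the configurations $P$ on $U$ whose clusters are all small, and let $\mu_U$ be the corresponding probability distribution. Define $\M_U$ as we defined $\M$, with $\mu_U$ in place of $\mu$.

Let $\sigma_v$ be the indicator that $v$ is a singleton. For $1\le m\le n$, put
\[
p(m)=\E_{\mu_U}\sigma_v=\frac n2\,\frac{Z(m-1)}{Z(m)},
\qquad
\zeta_m=\frac{m\,Z(m-1)}{Z(m)}=\frac{2m}n\,p(m).
\]

\begin{lemma}\label{lem:small}
For $n$ large enough and every $U\subseteq[n]$, we have
\[
\Var_{\mu_U}g\le C\,\M_U(g)
\qquad\text{and}\qquad
\Var_{\mu_U}\Bigl(\sum x_v\sigma_v\Bigr)\le2L\sum x_v^2 .
\]
\end{lemma}

\begin{proof}
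Identify a configuration with its set of clusters of size at least $2$, and apply Lemma~\ref{lem:bochner}. If a cluster $\gamma$ can be added to $P$, then $b(P,\gamma)$ equals
\[
w_\gamma=n\,a(\gamma)\,(n/2)^{-|\gamma|}=O(n^{1-|\gamma|}).
\]
So $K_P(\gamma,\delta)$ is $w_\gamma w_\delta$ if $\gamma$ and $\delta$ share a vertex, and $0$ otherwise. Denote by $i(\gamma,\delta)$ the number of shared vertices. Then
\[
\sum_{\gamma,\delta}K_P(\gamma,\delta)x_\gamma x_\delta=\sum_v\Bigl(\sum_{\gamma\ni v}w_\gamma x_\gamma\Bigr)^2-\sum_{\gamma,\delta}w_\gamma w_\delta\bigl(i(\gamma,\delta)-1\bigr)_+x_\gamma x_\delta .
\]
The first sum is nonnegative; the same positivity is what makes line graphs tractable in~\cite{CCYZ}. The small clusters containing two given vertices have total $w$-weight $O(1/n)$. Hence $\sum_\delta w_\delta(i(\gamma,\delta)-1)_+=O(1/n)$ for each $\gamma$, and the second sum is at most $O(1/n)\sum w_\gamma x_\gamma^2$. Lemma~\ref{lem:bochner} now gives
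\begin{equation}\label{eq:dissolve}
\Var_{\mu_U}g\le2\,\E_{\mu_U}\sum_{H\in P,\ |H|\ge2}\bigl(g(P)-g(P-H)\bigr)^2,
\end{equation}
where $P-H$ is obtained by replacing $H$ with singletons.

For $g=\sum x_v\sigma_v$, the term of $H$ is $(\sum_{v\in H}x_v)^2\le L\sum_{v\in H}x_v^2$. This proves the second inequality.

For the first one, go from $P$ to $P-H$ by eroding $H$, which takes fewer than $L$ eliminations. Suppose that an elimination $P_1\to P_1^v$ is used after $r$ earlier ones. Then $H$ consists of the cluster of $v$ in $P_1$ and of $r$ singletons of $P_1$. There are $O(n^r)$ such configurations $P$, and each satisfies $\mu_U(P)\le Cn^{-r}\mu_U(P_1)$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:zeta}
For $n$ large enough and $1\le m\le n$, we have $\zeta_m\le z_0$ and $p(m)\ge p_0$. Moreover,
\[
|p(m-j)-p(m)|\le\frac{8Lj}{p_0\,m}\qquad(1\le j<m).
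\]
\end{lemma}

\begin{proof}
The number $\Sigma$ of singletons satisfies $\E\Sigma=mp(m)$ and $\E\,\Sigma(\Sigma-1)=m(m-1)p(m)p(m-1)$. Therefore
\[
(m-1)\bigl(p(m-1)-p(m)\bigr)=\frac{\Var\Sigma}{mp(m)}-1+p(m).
\]
Lemma~\ref{lem:small} gives $\Var\Sigma\le2Lm$, so for $m\ge2$,
\begin{equation}\label{eq:smooth}
|p(m-1)-p(m)|\le\frac{4L}{m\,p(m)} .
\end{equation}
Next, summing over the possible clusters of a given vertex, we find
\begin{equation}\label{eq:identity}
\frac mn=\sum_{j\le\min(L,m)}ja_j\,\zeta_m\zeta_{m-1}\cdots\zeta_{m-j+1}.
\end{equation}

All the $\zeta_i$ are at most $2$. So \eqref{eq:identity} first shows that $p(m)$ is bounded below by a positive constant, which may depend on $L$. By~\eqref{eq:smooth}, we then have $\zeta_{m-i}=(1+O(1/m))\zeta_m$ for $i<L\le m/2$. If $m$ exceeds some constant $m_0$ and $\zeta_m>z_0$, then \eqref{eq:L} makes the right-hand side of~\eqref{eq:identity} larger than $1$, which is impossible. If $m\le m_0$, then $\zeta_m\le2m_0/n\le z_0$ for large $n$. Thus $\zeta_m\le z_0$ for all $m$.

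Going back to~\eqref{eq:identity}, we obtain $m/n\le\zeta_m/(2p_0)$, that is, $p(m)\ge p_0$. The last inequality follows by summing~\eqref{eq:smooth} when $j\le m/2$, and it is trivial when $j>m/2$.
\end{proof}

Lemmas~\ref{lem:orth}, \ref{lem:small} and \ref{lem:zeta} together give
\begin{equation}\label{eq:bath}
\sum_{v\in U}\bigl(\E_{\mu_U}[g\mid\sigma_v=1]-\E_{\mu_U}g\bigr)^2\le C\,\M_U(g).
\end{equation}

\subsection{Large clusters}

Let $Q$ be the set of large clusters of a configuration drawn from $\mu$, and let $\nu$ be its law. Given $Q$, the small clusters have law $\mu_U$, where $U$ is the set of vertices not covered by $Q$.

\begin{lemma}\label{lem:large}
Every function $h$ satisfies $\Var_\nu h\le2\,\E_\nu\sum_{H\in Q}\bigl(h(Q)-h(Q-H)\bigr)^2$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:bochner} again. Let $m=|U|$. For a large cluster $H$ with $j$ vertices, the ratio $b(Q,H)$ equals
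\[
b_U(H)=n\,a(H)\,\frac{Z(m-j)}{Z(m)}
\]
if $V(H)\subseteq U$; we set $b_U(H)=0$ otherwise. By Lemma~\ref{lem:zeta} and the bound $\zeta_m\le2m/n$,
\[
\sum_{|H|=j}b_U(H)=n\,a_j\,\zeta_m\cdots\zeta_{m-j+1}\le2m\,a_jz_0^{j-1}.
\]

Now remove one vertex $v$ from $U$. The clusters containing $v$ account for a fraction $j/m$ of this sum. For each of the others, $b_{U-v}(H)/b_U(H)=p(m-j)/p(m)$, which differs from $1$ by at most $8Lj/(p_0^2m)$. Using~\eqref{eq:L}, we deduce that
\[
\sum_H|H|\,\bigl|b_U(H)-b_{U-v}(H)\bigr|\le2\Bigl(1+\frac{8L}{p_0^2}\Bigr)\sum_{j>L}j^2a_jz_0^{j-1}\le\frac12 .
\]

Removing the vertices of a cluster $\gamma$ one by one, we obtain
\[
\sum_\delta|\delta|\,|K_Q(\gamma,\delta)|\le\tfrac12|\gamma|\,b(Q,\gamma).
\]
Since $K_Q$ is symmetric and $2|x_\gamma x_\delta|\le x_\gamma^2|\delta|/|\gamma|+x_\delta^2|\gamma|/|\delta|$, the hypothesis of Lemma~\ref{lem:bochner} holds.
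\end{proof}

\subsection{Putting the two scales together}

\begin{proof}[Proof of Proposition~\ref{prop:clusters}]
Let $Q$ be a set of disjoint large clusters, and let $A$ be a cluster of any size, disjoint from them. Consider the event that the configuration consists of $Q$, $A$, and otherwise only small clusters. Denote by $\mu(Q,A)$ its probability, and by $g(Q,A)$ the conditional mean of $g$ on it. We also allow $A=\emptyset$, so that $g(Q,\emptyset)=\E[g\mid Q]$.

Lemma~\ref{lem:small} gives $\E\Var(g\mid Q)\le C\,\M(g)$. By Lemma~\ref{lem:large}, it therefore suffices to bound
\[
V=\sum_Q\ \sum_{H\text{ large}}\mu(Q,H)\bigl(g(Q,H)-g(Q,\emptyset)\bigr)^2
\]
by $C\,\M(g)$.

\paragraph{Step 1: erosion.}
Let $H=A_0,A_1,\dots,A_{|H|}=\emptyset$ be the erosion of $H$. By the Cauchy--Schwarz inequality,
\[
\bigl(g(Q,H)-g(Q,\emptyset)\bigr)^2\le2\sum_r(r+1)^2\bigl(g(Q,A_r)-g(Q,A_{r+1})\bigr)^2 .
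\]

Fix $Q$, a cluster $A$ and a vertex $v$ of $A$. Let $m$ be the number of vertices outside $Q$ and $A$. If $A_r=A$, then
\[
\frac{\mu(Q,H)}{\mu(Q,A)}=\frac{a(H)}{a(A)}\,\frac{Z(m-r)}{Z(m)}\le(r+1)\,2^{\beta(A)-\beta(H)}\,\frac{Z(m-r)}{Z(m)} .
\]
There are $\binom mr$ choices for the set of eliminated vertices, and $\binom mrZ(m-r)/Z(m)\le z_0^r/r!$ by Lemma~\ref{lem:zeta}. Apply Proposition~\ref{prop:erosion} with $z=(z_0+R)/2$. The sum of $(r+1)^2\mu(Q,H)$, over the clusters $H$ whose erosion eliminates $v$ from $A$, is at most
\[
\mu(Q,A)\sum_{r\ge0}(r+1)^3\Bigl(\frac{z_0}z\Bigr)^r\exp\bigl(K\log^2(r+2)\bigr)\le C\mu(Q,A).
\]
Consequently,
\begin{equation}\label{eq:V}
V\le C\sum_{Q,A,v}\mu(Q,A)\bigl(g(Q,A)-g(Q,A\ominus v)\bigr)^2,
\end{equation}
where either $v$ is eliminable in $A$, or $A$ is the singleton $v$ and $A\ominus v=\emptyset$.

\paragraph{Step 2: the last vertex.}
If $A$ is the singleton $v$, then $\mu(Q,A)\le\nu(Q)$ and $g(Q,A)=\E[g\mid Q,\sigma_v=1]$. By~\eqref{eq:bath}, these terms contribute $O(\M(g))$ to~\eqref{eq:V}.

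\paragraph{Step 3: the other vertices.}
Let $A'=A\ominus v$ be nonempty. If $P$ is conditioned on $(Q,A)$, then $P^v$ has the law of a configuration conditioned on $(Q,A')$ and on $\sigma_v=1$. Hence
\[
g(Q,A)-g(Q,A')=\E\bigl[g(P)-g(P^v)\mid Q,A\bigr]+\bigl(\E[g\mid Q,A',\sigma_v=1]-g(Q,A')\bigr).
\]
A pair $(P,v)$ determines $A$ and $Q$. So, by Jensen's inequality, the squares of the first terms, weighted by $\mu(Q,A)$, sum to at most $\M(g)$.

The second term depends only on $(Q,A',v)$. Let $U$ be the set of vertices outside $Q$ and $A'$, and let $m=|U|$. By Lemma~\ref{lem:elim}, there are $O(|A'|)$ clusters $A$ with $A\ominus v=A'$, and each has $a(A)\le Ca(A')$. Since $Z(m-1)/Z(m)\le2/n$, we get
\[
\sum_{A:\ A\ominus v=A'}\mu(Q,A)\le C\,\frac{|A'|}n\,\mu(Q,A').
\]
Summing over $v\in U$ with~\eqref{eq:bath}, we see that the second terms contribute at most
\[
C\sum_{Q,A'}\frac{|A'|}n\,\mu(Q,A')\,\E\Bigl[\sum_{u\in U\text{ eliminable}}\bigl(g(P)-g(P^u)\bigr)^2\Bigm|Q,A'\Bigr].
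\]
A configuration $P$ appears in this sum once for each of its clusters $A'$, and $\sum_{A'\in P}|A'|/n=1$. The sum is therefore at most $C\,\M(g)$.
\end{proof}

\section{Relaxation and mixing times}\label{s:times}

For a lazy reversible chain, the relaxation time $t_{\rm rel}$ is the best constant in the inequality $\Var f\le t_{\rm rel}\,\mathcal E(f,f)$, where $\mathcal E$ is the Dirichlet form. If the stationary distribution is uniform on a set $\Omega$, the mixing time lies between $(t_{\rm rel}-1)\log2$ and $\lceil t_{\rm rel}\log(4|\Omega|)\rceil$, see~\cite[Chapters 12 and 13]{LP}.

\subsection{Bounded treewidth}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The Dirichlet form of the flip chain is $D(f)/(2n(n-1))$. Lemma~\ref{lem:conn} gives $D_c(f)\le\eu\,D(f)$. Combined with Proposition~\ref{prop:conn}, the same lemma then yields $\Var_\pi f\le C\,D(f)$. Hence $t_{\rm rel}=O(n^2)$.

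For the connected flip chain, let $f$ be a function on connected graphs. Extend it to each graph with two components by averaging over the edges that join them, and arbitrarily elsewhere. For two independent such edges, the mean square difference of the values of $f$ is twice their variance. So the Dirichlet form of the chain is at least $D_c(f)/(2n(n-1))$, and Proposition~\ref{prop:conn} again gives $t_{\rm rel}=O(n^2)$.

For the lower bound, let $f$ be the indicator that $\{1,2\}$ is an edge. Its mean $q$ is positive and $O(1/n)$, so $\Var f\ge q/2$. In both chains, one step removes this edge with probability at most $1/(n(n-1))$. Thus $\mathcal E(f,f)\le q/(n(n-1))$ and $t_{\rm rel}\ge n(n-1)/2$.

The bound on the mixing time follows from $\log|\G_n|=O(n\log n)$.
\end{proof}

\subsection{Unbounded treewidth}

A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set. Bender, Richmond and Wormald~\cite{BRW} proved that, for every $\alpha>\sqrt3/2$ and $n$ large enough, the proportion of chordal graphs on $[n]$ that are not split is less than $\alpha^n$.

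\begin{proof}[Proof of Theorem~\ref{th:slow}]
Call a graph \emph{typical} if it has a split partition whose clique has between $0.45n$ and $0.55n$ vertices, and in which the vertices of the clique have degree more than $0.6n$ and the others have degree less than $0.4n$.

There are $\binom ns2^{s(n-s)}$ split graphs equipped with a partition whose clique has $s$ vertices. This is at most $2^{1-(s-n/2)^2}$ times the corresponding number for $s=\lfloor n/2\rfloor$. A graph has at most $(n+1)^2$ split partitions, since a clique and an independent set share at most one vertex. For $|s-n/2|\le n/20$, the degrees in a random such graph are sums of independent Bernoulli variables. Their mean is at least $0.725n-1$ in the clique, and at most $0.275n$ outside it. By Hoeffding's inequality and the theorem quoted above, all but a fraction $\eu^{-\Omega(n)}$ of the chordal graphs are typical.

Typical graphs have treewidth at most $0.55n\le k$. Using also Lemma~\ref{lem:conn}, we see that atypical graphs have probability $\eu^{-\Omega(n)}$ under both $\pi$ and $\pi_c$.

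Let $f$ be the indicator that vertex $1$ has degree more than $n/2$. By symmetry between the vertices, its mean lies in $[0.4,0.6]$, so $\Var f\ge1/5$. One step of either chain changes a degree by at most one. Hence $f$ can change only when the current graph is atypical, and $\mathcal E(f,f)\le\eu^{-\Omega(n)}$.
\end{proof}

\section{Conclusion}

For every fixed treewidth, adding and deleting random edges is a provably efficient way to sample chordal graphs, and also general graphs. The proof separates three mechanisms.
\begin{enumerate}
\item \textbf{Bridges.} Given the clusters, the way they are joined is a uniform spanning tree, which mixes by basis exchanges.
\item \textbf{Small clusters.} They are created and dissolved almost independently of one another, because two of them rarely compete for more than one vertex.
\item \textbf{Large clusters.} They are rare, by Proposition~\ref{prop:div}. Eliminating the heaviest subtrees first takes them apart without creating a bottleneck, by Proposition~\ref{prop:erosion}.
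\end{enumerate}

Several questions remain open. We have determined the order of the relaxation time, but we only locate the mixing time between $n^2$ and $n^3\log n$; we expect its order to be $n^2\log n$. Our constants are not explicit in $k$, and it would be interesting to know how fast $k$ may grow with $n$ before polynomial mixing fails. We have treated only the uniform distribution, whereas statistical applications also weight the graphs according to data. Finally, both results of Section~\ref{s:gf} rely on separators of bounded size, so the planar chain of~\cite{DVW} is beyond the reach of this method.

\end{document}
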